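\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\T}{\mathcal T}
\newcommand{\n}{\mathbf n}
\newcommand{\ER}{\exists\mathbb R}

\begin{document}

\title{Universality of circle patterns with obtuse angles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By Thurston's theorem, a circle pattern with given combinatorics and non-obtuse exterior intersection angles on a surface of positive genus is unique, and its existence is governed by linear inequalities. We show how completely both statements fail for arbitrary angles. In every positive genus, the space of patterns with a given triangulation and given angles can have the homotopy type of any finite simplicial complex. On every closed oriented surface, including the sphere, deciding whether a pattern exists is complete for the existential theory of the reals.
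\end{abstract}

\section{Introduction}

Circle patterns came into three-dimensional topology with Thurston's treatment \cite{Thurston} of the theorems of Koebe and Andreev. They have since become a standard discrete model for conformal maps \cite{RS,Stephenson}. These applications rest on an existence and uniqueness theorem in which no angle may be obtuse.

Fix a closed oriented surface $S$ of genus $g$, and put $\kappa=1,0,-1$ according as $g=0$, $g=1$ or $g>1$. Let $\T$ be a simplicial triangulation of $S$ with edge set $E$. Following \cite{Zhou}, a \emph{$\T$-type circle pattern} consists of a metric of constant curvature $\kappa$, a geodesic triangulation isotopic to $\T$, and a circle centered at each vertex, such that the circles at the two ends of each edge $e$ meet. Their exterior intersection angle $\Theta(e)\in[0,\pi)$ is measured in the universal cover and vanishes for externally tangent circles. On the sphere, radii lie in $(0,\pi)$ and each triangle lies in an open hemisphere. Since radii and angles determine the metric, we define the \emph{realization space} $\mathcal R(\T,\Theta)$ as the set of radius vectors of $\T$-type patterns with angles $\Theta$, taken modulo scaling if $g=1$.

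There are two basic questions about a function $\Theta:E\to[0,\pi)$. When is $\mathcal R(\T,\Theta)$ non-empty, and how large can it be? For non-obtuse angles one has the following result \cite[Chap.~13]{Thurston}.

\begin{theorem}[Thurston]\label{T-Thurston}
Let $g>0$ and $\Theta:E\to[0,\pi/2]$. Assume that every null-homotopic closed path of three edges has angle sum less than $\pi$ unless it bounds a triangle, and that every null-homotopic closed path of four edges has angle sum less than $2\pi$ unless it bounds two adjacent triangles. Then $\mathcal R(\T,\Theta)$ is a single point.
\end{theorem}

Obtuse angles have been treated in several special classes. Patterns coming from convex compact, ideal or hyperideal polyhedra are studied in \cite{HR,Rivin,BS,Schlenker}; see \cite{BBL} for recent rigidity results. For $g>1$, Zhou \cite{Zhou} proved existence under two families of linear inequalities, a condition (C1) on triangles and a condition (C2) on closed curves. He also proved uniqueness under a stronger condition on triangles, and finiteness for almost every $\Theta$ satisfying (C1) and (C2). This work was continued in \cite{GHZ,Zhou2,Zhou3}, and \cite{Zhou3} records the direct extension of the Koebe--Andreev--Thurston theorem to obtuse angles as a longstanding open problem. In the negative direction, D\'{\i}az \cite{Diaz} showed that the dihedral angles of convex hyperbolic polyhedra of a fixed type need not form a convex set. Ma and Schlenker \cite{MS} found non-uniqueness for inversive distance packings of the sphere.

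This paper addresses the two questions with no restriction on the angles. The answer to the second one is a universality theorem.

\begin{theorem}\label{T-univ}
Let $g>0$ and let $\Delta$ be a finite simplicial complex. There are a triangulation $\T$ of $S$ and a function $\Theta:E\to[0,\pi)$ such that $\mathcal R(\T,\Theta)$ is homeomorphic to an open subset of a Euclidean space and is homotopy equivalent to $\Delta$.
\end{theorem}

For the first question we need a term from complexity theory. The class $\ER$ consists of the problems that reduce in polynomial time to deciding whether a system of integer polynomial equations and inequalities has a real solution. It contains NP and is contained in PSPACE; see \cite{Matousek}. As input, an angle is given by its cosine, which is required to be a real algebraic number.

\begin{theorem}\label{T-hard}
For every closed oriented surface $S$, including the sphere, the problem of deciding from $(\T,\Theta)$ whether $\mathcal R(\T,\Theta)$ is non-empty is $\ER$-complete. In particular it is NP-hard.
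\end{theorem}

\begin{remark}
When a hypothesis of Theorem \ref{T-Thurston} fails, the failure is witnessed by a short path and an inequality among its angles. Theorem \ref{T-hard} is an obstruction to any characterization of this kind for arbitrary angles, whether or not the inequalities are linear. If non-existence always had a witness of polynomial size that could be checked in polynomial time, then NP would equal coNP. If the presence of a witness could merely be expressed by a real existential formula computable in polynomial time, then $\ER$ would be closed under complements.
\end{remark}

\begin{remark}
The construction takes place inside one triangle. Both theorems therefore hold for triangulated triangles in the Euclidean plane with three prescribed boundary circles. Our angles violate (C1), and we make no claim about patterns that are convex, or irreducible in the sense of \cite{Zhou2}. We do not prove Theorem \ref{T-univ} for the sphere.
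\end{remark}

The starting point is elementary. If a circle and all its neighbors pass through one point, then its center can slide along the ray from that point without changing any angle. We fill a triangle with such circles and couple them by linear equations. The orientations of certain triangles then impose convex and concave quadratic inequalities. The main task is to show that the resulting angles admit no other patterns.

The models for our statements are the universality theorems of Mn\"ev \cite{Mnev} for point configurations and of Kapovich and Millson \cite{KM} for linkages. Our linear equations are those of liftings and parallel redrawings of plane pictures \cite{Whiteley}. The principle that linear equations together with convex and concave inequalities give $\ER$-hardness is due to Miltzow and Schmiermann \cite{MiS}.

Section \ref{S-2} contains four lemmas on circles through a common point. In Section \ref{S-3} we construct the triangulation and the angles and describe all their patterns. Theorems \ref{T-univ} and \ref{T-hard} are proved in Sections \ref{S-4} and \ref{S-5}.

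\section{Preliminaries}\label{S-2}

\subsection{Circles as vectors}
We use the classical Lorentzian model of circles. Let $\M$ be the complete simply connected surface of curvature $\kappa$, with a base point $p$. On vectors $v=(x,y,z)\in\R^2\times\R\times\R$ consider the form
\[
\langle v,v'\rangle=x\cdot x'-yz'-y'z-\kappa zz'
\]
of signature $(3,1)$. Take a circle of radius $r$ whose center lies at distance $d$ from $p$ in the unit direction $\n$. For $\kappa=1,0,-1$ respectively, we identify it with the unit vector
\[
\frac{(\n\sin d,\ \cos d,\ \cos r-\cos d)}{\sin r},\qquad
\frac{(\n\, d,\ 1,\ (d^2-r^2)/2)}{r},\qquad
\frac{(\n\sinh d,\ \cosh d,\ \cosh d-\cosh r)}{\sinh r}.
\]
The following facts come directly from these formulas and the cosine law.

Circles form an open set of unit vectors. Two circles meet at the exterior angle $\Theta$ exactly when their product is $-\cos\Theta$. We say that they \emph{cross} if their product lies in $(-1,1)$.

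The pair $(x,y)$ gives homogeneous coordinates of the center, up to a positive factor, and geodesics are given by linear equations in $(x,y)$. We write $[u,v,w]$ for the determinant of the $(x,y)$-parts of three circles. Its sign is the orientation of the triangle of centers.

Setting $r=0$ in the numerators assigns a null vector to each point of $\M$. A circle passes through a point exactly when the two vectors are orthogonal. Two crossing circles span a positive definite plane. Its orthogonal complement is a Lorentzian plane, whose two null lines are the two common points of the circles.

The point $p$ corresponds to $(0,1,0)$. So the circles through $p$ are the vectors $(\n,y,0)$, where $y=\cot r$, $1/r$ or $\coth r$. For two crossing circles through $p$ there is a unique $m\in\R^2$ with $y=m\cdot\n$ for both. We call $m$ their \emph{covector}. Their line of centers is $y=m\cdot x$, and $|m|^2+\kappa>0$. Their second common point is the mirror image of $p$ in this line, namely $q=(m,(|m|^2-\kappa)/2,1)$. Hence a circle $(x,y,z)$ passes through $q$ if and only if
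\begin{equation}\label{E-q}
z=\frac{2(m\cdot x-y)}{|m|^2+\kappa}.
\end{equation}

\subsection{Circles through a common point}
A superscript $0$ marks a fixed configuration, which we call \emph{drawn}. We compare it with a second configuration in which certain products are the same. If $v^0=(\n,y^0,0)$, we say that $v$ is \emph{aligned} when $v=(\n,y,0)$ for some $y$. A \emph{vertical map} of \emph{ratio} $t\ne0$ is a map
\[
(\n,y,0)\longmapsto(\n,\,ty+\ell\cdot\n,\,0),\qquad \ell\in\R^2 .
\]

\begin{lemma}\label{L-cone}
Let $v_1^0,\dots,v_k^0$ be circles through $p$ whose centers are not collinear, and let $w^0=(x^0,y^0,z^0)$ be a circle with $z^0\ne0$. Let $v_1,\dots,v_k$ be aligned. A unit vector $w=(x,y,z)$ with $\langle w,v_i\rangle=\langle w^0,v_i^0\rangle$ for all $i$ exists if and only if one vertical map sends every $v_i^0$ to $v_i$. In that case $w$ is unique and depends continuously on the $v_i$.
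\end{lemma}

\begin{proof}
The conditions read $(x-x^0)\cdot\n_i=zy_i-z^0y_i^0$. If $z=0$, then $y_i^0$ is a linear function of $\n_i$, so the drawn centers are collinear. Thus $z\neq0$, and the conditions say that $y_i=ty_i^0+\ell\cdot\n_i$, where
\begin{equation}\label{E-cone}
z=z^0/t,\qquad x=x^0+z\ell .
\end{equation}
The vectors $(\n_i,y_i^0)$ span $\R^3$, so the $v_i$ determine $(t,\ell)$. Then \eqref{E-cone} determines $x$ and $z$, and the equation $\langle w,w\rangle=1$, which is linear in $y$, determines $y$.
\end{proof}

\begin{lemma}\label{L-test}
In the situation of Lemma \ref{L-cone}, suppose that $v_1^0,v_2^0$ cross. Let $m^0$ and $m$ be the covectors of $v_1^0,v_2^0$ and of $v_1,v_2$. Then $[v_1,v_2,w]=\det(\n_1,\n_2)(y-m\cdot x)$, and
\begin{equation}\label{E-test}
y-m\cdot x=\frac{z^0}{2t}\big(t^2D-|m|^2-\kappa\big),
\end{equation}
where $D$ depends only, and continuously, on the drawn circles. If the center of $w^0$ lies on the line of centers of $v_1^0,v_2^0$, then $D=|m^0|^2+\kappa$.
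\end{lemma}

\begin{proof}
The first formula follows by a column operation. Since $m=tm^0+\ell$, equation \eqref{E-cone} gives $x-zm=x^0-z^0m^0$. From $\langle w,w\rangle=1$ we get
\[
2z(y-m\cdot x)=|x-zm|^2-1-z^2(|m|^2+\kappa).
\]
This is \eqref{E-test} with $D=(|x^0-z^0m^0|^2-1)/(z^0)^2$. For the last claim, apply \eqref{E-test} to the drawn circles.
\end{proof}

The next two lemmas force circles to be aligned.

\begin{lemma}\label{L-prop}
Let $a^0,b^0,c^0,d^0$ pass through $p$. Suppose that $a^0$ and $c^0$ cross, and that the centers of $b^0,d^0$ are not on their line of centers. Let $w^0$ pass through the second common point $q$ of $a^0,c^0$, but not through $p$. Let $a,b,c,d,w$ be circles whose products along the pairs $ab,bc,wa,wb,wc,wd$ are as drawn. If $a,c,d$ are aligned, then so is $b$.
\end{lemma}

\begin{proof}
Write $v^\perp$ for the component of $v$ orthogonal to $a$ and $c$. In the drawn configuration $b^\perp,d^\perp$ are non-zero multiples of $p$, and $w^\perp$ is a non-zero multiple of $q$. So all three are null, and $\langle b^\perp,w^\perp\rangle$ and $\langle d^\perp,w^\perp\rangle$ are non-zero.

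In the second configuration, the products among $a,c,d$ are as drawn because these circles are aligned. Hence the components of $b,d,w$ in the span of $a,c$ have the drawn coefficients. It follows that $b^\perp,d^\perp,w^\perp$ are again null, and that the two products above have their drawn values. A Lorentzian plane has only two null lines, so $b^\perp=\lambda d^\perp$ with the drawn value of $\lambda$. Therefore $b$ is the same linear combination of $a,c,d$ as in the drawing, and $b$ is aligned.
\end{proof}

\begin{lemma}\label{L-lock}
Let $o^0,a^0,b^0$ be pairwise crossing circles through $p$ with non-collinear centers, such that $y^0_o>0$, $\n_o\cdot\n_a>0$ and $\n_o\cdot\n_b>0$. Let $w^0$ be a circle orthogonal to $o^0$ with center inside the triangle of their centers. Let $o,a,b,w$ be circles with the same six products, such that $[w,a,b]$, $[o,w,b]$ and $[o,a,w]$ have the drawn sign. If $\kappa=1$, assume that the radius of $o$ is at most $\pi/2$. Then an orientation-preserving isometry of $\M$ makes $o,a,b$ aligned.
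\end{lemma}

\begin{proof}
The vector $x^0$ is a positive combination of $\n_o,\n_a,\n_b$. So $\langle w^0,o^0\rangle=0$ gives $z^0y_o^0=x^0\cdot\n_o>0$, and $z^0>0$. Thus the four drawn vectors are independent, and their Gram matrix is non-singular. It follows that $o,a,b$ are independent. Their Gram matrix is singular, so some null vector is orthogonal to all three. This vector is a common point of the three circles, which we move to $p$. Their directions are now $O\n_o,O\n_a,O\n_b$ for an orthogonal matrix $O$. It remains to show that $\det O=1$.

Let the index $i$ run over $o,a,b$. Put $\mu_o=\det(\n_a,\n_b)$, and define $\mu_a,\mu_b$ cyclically. Then $\sum\mu_i\n_i=0$ and $[o,a,b]=\det O\sum\mu_iy_i$. Computing $\sum\mu_i\langle w,i\rangle$ in both configurations gives
\[
z\sum\mu_iy_i=z^0\,[o^0,a^0,b^0].
\]
By Cramer's rule,
\[
[o,a,b]\,x=[w,a,b]\,O\n_o+[o,w,b]\,O\n_a+[o,a,w]\,O\n_b .
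\]
Take the scalar product with $O\n_o$. The right side then has the sign of $[o^0,a^0,b^0]$. Since $x\cdot O\n_o=zy_o$, the left side equals $\det O\cdot y_o\,z^0\,[o^0,a^0,b^0]$. As $y_o\ge0$ and $z^0>0$, we get $\det O=1$.
\end{proof}

\begin{remark}\label{R-unique}
At most one orientation-preserving isometry makes two given crossing circles aligned. Indeed, the oriented angle from the first center to the second has opposite signs at the two common points of the circles.
\end{remark}

\section{Construction}\label{S-3}

\subsection{The frame}
Suppose first that $g>0$. Take any triangulation $\T_0$ of $S$ and a triangle $ABC$ of it. Give the sides of this triangle the angle $\pi/3$ and all other edges the angle $0$. By Theorem \ref{T-Thurston} there is a unique pattern with these angles. If $g=1$, we always scale patterns so that $A$ has radius $1$.

Lift the triangle to $\M$. The circles $A,B,C$ have pairwise products $-1/2$. Their sum is therefore a null vector orthogonal to all three, that is, a common point, and it lies inside the triangle. We take this point as $p$ and arrange that
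\[
\n_A=(-\sqrt3/2,1/2),\qquad \n_B=(\sqrt3/2,1/2),\qquad \n_C=(0,-1).
\]

If $g=0$, let $A,B,C$ be the circles of radius $\pi/4$ through $p$ with these directions. Together with the circle of radius $3\pi/4$ about the antipode of $p$, they form a pattern on the boundary $\T_0$ of a tetrahedron.

In both cases we shall subdivide the triangle $ABC$ and leave the rest unchanged.

\subsection{The drawing}
The construction depends on an integer $n\ge2$, a list of $J$ \emph{tests}, and real numbers $\Lambda_{ik}$ for $1\le i<n$ and $1\le k\le N:=3J$. The $j$-th test has a \emph{type}, I or II, and a \emph{slope} $\sigma_j\in\{2,3\}$.

We first cut the triangle into polygonal faces. The vertices of these faces are called \emph{primary}. Each of them carries the circle through $p$ centered at that vertex.

On the region $x_2>0$ use the projective chart $(\xi,\eta)=(x_1/x_2,\,y/x_2)$. Rays from $p$ become vertical lines, with $p$ at $\eta=+\infty$. Two circles through $p$ cross exactly when their centers have different abscissae. On centers, vertical maps act as the invertible affine maps that preserve each vertical line. The line with covector $m$ is $\eta=m\cdot(\xi,1)$.

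Put $K=10(n+N)$, and let $\eta=\eta_{AB}(\xi)$ be the line $AB$. For a parameter $\rho>0$, introduce coordinates $(X,Y)$ by
\[
\xi=\sqrt3\,(1+2X/K),\qquad \eta=\eta_{AB}(\xi)+\rho\,(Y-X).
\]
Then $A=(-K,-K)$ and $B=(0,0)$.

\medskip\noindent\emph{Test quadrilaterals.} For $1\le j\le J$ put $a_j=(-3j,3j)$, $c_j=a_j+(2,-2)$, and
\[
\begin{array}{lll}
b_j=a_j-(1/4,1), & d_j=a_j+(1,\sigma_j) & \text{for type I},\\
b_j=a_j-(1/\sigma_j,1), & d_j=a_j+(1,1) & \text{for type II}.
\end{array}
\]
The quadrilateral $a_jb_jc_jd_j$ is strictly convex, with $d_j$ above and $b_j$ below the line $a_jc_j$. Its \emph{test edge} is $a_jd_j$ for type I and $a_jb_j$ for type II. The test edge has slope $\sigma_j$, and in both cases the quadrilateral lies below it.

As $\rho\to0$, the line $a_jc_j$ and the line of the test edge both converge in $\M$ to the line $AB$. We fix $\rho$ so small that, for each $j$, the mirror image $q_j$ of $p$ in the line $a_jc_j$ is not on the line of the test edge.

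\medskip\noindent\emph{The grid.} Put
\[
P_{n,0}=B,\qquad P_{n,3j-2}=c_j,\qquad P_{n,3j-1}=b_j,\qquad P_{n,3j}=a_j .
\]
Each difference $P_{n,k}-P_{n,k+1}$ has the form $(h,-1)$ with $-1/2\le h\le 5/2$ and $h\ne0$. Extend these points to rows by
\[
P_{i-1,k}=P_{i,k}-\lambda_{ik}(1,s_i),\qquad s_i=\frac{n+1-2i}{4n},\qquad \lambda_{ik}=1+\varepsilon\Lambda_{ik}
\]
for $1\le i\le n$. Here $\Lambda_{i0}=\Lambda_{nk}=0$, and $\varepsilon>0$ will be small. The bottom row is a strictly concave path from $P_{0,0}=(-n,0)$ to $B$.

\medskip\noindent\emph{The apex.} Put $o=(-K/2,H)$ with $H$ large. It lies on the segment from $p$ to the side $AB$ in the direction $\n_o=(0,1)$, and it tends to $p$ as $H\to\infty$. The \emph{top path} is
\[
P_{0,N},\ P_{1,N},\ \dots,\ P_{n,N}=a_J,\ d_J,\ c_J,\ a_{J-1},\ d_{J-1},\ \dots,\ a_1,\ d_1,\ c_1,\ B .
\]
The abscissa increases strictly along it.

\subsection{The angles}
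We now list the faces. In each we place one \emph{secondary} circle and join its center to all vertices of the face. The secondary circle will cross the primary circles of its face and will not pass through $p$. Every triangle formed by its center and a side will be non-degenerate and oriented like the face, except for the triangles on the test edges.

\begin{itemize}
\item[(F1)] \emph{The triangles formed by $o$ and an edge of the top path.} Take the circle orthogonal to $o$ whose center is one unit above the midpoint of that edge, in the coordinates $(X,Y)$. For large $H$ this center is inside the triangle. As $H\to\infty$ the circle tends to a circle through $p$, which crosses the circles at both ends of the edge.

\item[(F2)] \emph{The polygon $Q=A\,B\,P_{0,0}P_{0,1}\cdots P_{0,N}\,o$.} For large $H$, the point $(-K/3,-1)$ lies strictly to the left of each of its directed sides. Take the circle with this center through the second common point $q$ of the circles $o$ and $B$. By \eqref{E-q} it tends to a circle through $p$ as $H\to\infty$. So for large $H$ it crosses the circles at all vertices of $Q$ other than $o$. It meets the circle $o$ at $q$; if the two are tangent, move the center slightly.
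\end{itemize}
Fix $H$ and these circles so that everything above holds for $\varepsilon=0$. Note that $\rho$ and $H$ do not depend on the numbers $\Lambda_{ik}$. The conditions are open, so they persist for small $\varepsilon$. We fix $\varepsilon>0$ small enough for this and for the next item.
\begin{itemize}
\item[(F3)] \emph{The trapezoids $P_{i-1,k}P_{i,k}P_{i,k+1}P_{i-1,k+1}$.} For $\varepsilon=0$ these are positively oriented parallelograms, because $|s_ih|<1$. Neither their sides nor their diagonals $P_{i-1,k+1}P_{i,k}$ are vertical. Choose a point of this diagonal whose abscissa differs from those of the four vertices, and a center close to it but off the diagonal. Take the circle with this center through the mirror image of $p$ in the diagonal. By \eqref{E-q} it is close to a circle through $p$, and it crosses the four primary circles.

\item[(F4)] \emph{The test quadrilaterals.} Take the circle through $q_j$ with center in the interior of the test edge, close to $a_j$. It is close to the circle $a_j$, so it crosses $b_j,c_j,d_j$. It crosses $a_j$ at $q_j$ by the choice of $\rho$. By \eqref{E-q}, its coordinate $z^0$ is negative for type I and positive for type II.

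\item[(F5)] \emph{The triangles $P_{i-1,0}\,B\,P_{i,0}$ for $1\le i<n$, and the quadrilateral $A\,o\,B\,C$.} Choose an interior center, close to $C$ in the last case, whose direction from $p$ is not parallel to that of any vertex of the face. Take a radius close to, but different from, its distance to $p$.
\end{itemize}

Let $\T$ be the resulting subdivision of $\T_0$. The drawn circles at the ends of each new edge cross, and we define $\Theta$ on that edge to be their exterior intersection angle. The drawing itself is not a pattern, since the $J$ \emph{test triangles} on the test edges are degenerate.

\subsection{The patterns}
For $\zeta\in\R^{n-1}$ put $\omega_i=\zeta_i/\varepsilon$ for $i<n$, and $\omega_n=-\sum_{i<n}\omega_i$. We define a configuration $\mathcal D(\zeta)$ of primary vertices as follows. Keep $A,B,C,o$ and all $P_{0,k}$ fixed. Raise the $Y$-coordinate of $P_{i,k}$ by $\sum_{l\le i}\lambda_{lk}\omega_l$. Move $d_j$ by the affine map that takes $a_j,b_j,c_j$ to their new positions.

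In $\mathcal D(\zeta)$ the $i$-th edges of all rows are parallel, with slope $s_i+\omega_i$. The vertex $P_{n,k}$ is raised by
\[
\sum\nolimits_{i<n}\Lambda_{ik}\zeta_i ,
\]
which for $k\ge1$ is an arbitrary linear form in $\zeta$.

Let $t_j(\zeta)$ be the ratio of the map that moves the $j$-th test quadrilateral, and let $m_j(\zeta)$ be the covector of its test edge. The pair $(t_j,m_j)$ is in affine bijection with the heights of $a_j,b_j,c_j$. Hence \emph{the numbers $\Lambda_{ik}$ can be chosen so that the $(t_j,m_j)$ are any prescribed affine functions of $\zeta$ with value $(1,m_j^0)$ at $\zeta=0$.} Put $D_j=|m_j^0|^2+\kappa>0$. The \emph{test inequalities} are
\begin{equation}\label{E-ineq}
|m_j|^2+\kappa<t_j^2D_j\quad(\text{type I}),\qquad\qquad |m_j|^2+\kappa>t_j^2D_j\quad(\text{type II}).
\end{equation}

\begin{proposition}\label{P-main}
\begin{itemize}
\item[$(i)$] There is a neighborhood $\Omega$ of $0$ such that, for each $\zeta\in\Omega$ satisfying \eqref{E-ineq}, some $\T$-type pattern with angles $\Theta$ has the primary vertices $\mathcal D(\zeta)$.
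\item[$(ii)$] If $g>0$, every $\T$-type pattern with angles $\Theta$ has the primary vertices $\mathcal D(\zeta)$ for a unique $\zeta$, and this $\zeta$ satisfies \eqref{E-ineq}. The resulting map $\mathcal R(\T,\Theta)\to\R^{n-1}$ is a homeomorphism onto its image.
\item[$(iii)$] If $g=0$ and a $\T$-type pattern with angles $\Theta$ exists, then there are $\zeta$ and an affine function $\varphi:\R^2\to\R$ with the following properties. All $t_j$ are positive, all test edges of $\mathcal D(\zeta)$ lie in the triangle $oAB$, and \eqref{E-ineq} holds with $|m_j|^2$ replaced by $|m_j|^2+\varphi(m_j)$.
\end{itemize}
\end{proposition}

\begin{proof}
We begin with an observation on test triangles. Suppose that a test quadrilateral is moved by a vertical map of positive ratio $t$, and that its secondary circle $(x,y,z)$ is given by Lemma \ref{L-cone}. Since the drawn quadrilateral lies below the test edge, Lemma \ref{L-test} shows that the test triangle is correctly oriented if and only if $y-m\cdot x<0$. By \eqref{E-test} and the sign of $z^0$ in (F4), this is exactly \eqref{E-ineq} for $(t,m)$.

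\medskip
To prove $(i)$, let $\zeta$ be small. Each face of $\mathcal D(\zeta)$ is the image of the drawn face under a vertical map close to the identity. For the trapezoids, this holds because their bases remain parallel; for the other faces it is clear. Lemma \ref{L-cone} provides secondary circles, close to the drawn ones, such that all products along edges are as drawn. The triangles other than the test triangles keep their orientation, and the test triangles are correctly oriented by \eqref{E-ineq}. A piecewise projective map of a triangulated disk that maps the boundary homeomorphically onto the boundary of $ABC$, and preserves the orientation of each triangle, is a homeomorphism onto $ABC$. So we obtain a pattern.

\medskip
For $(ii)$ and $(iii)$, take any $\T$-type pattern with angles $\Theta$, and lift the disk bounded by the cycle $oAB$ to $\M$. On the sphere we may assume that the radius of $o$ is at most $\pi/2$. Otherwise we replace every circle $v$ by $-v$, which has the antipodal center and radius $\pi-r$, and apply a reflection.

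\emph{Step 1. All primary circles of the disk can be aligned.} Lemma \ref{L-lock} applies to each face (F1). Consecutive faces share two crossing circles, so by Remark \ref{R-unique} a single isometry aligns $o$ and the whole top path. We apply this isometry and then use Lemma \ref{L-prop} repeatedly. In the test quadrilaterals it aligns the $b_j$, so that all $P_{n,k}$ are aligned. In the trapezoids we use it with
\[
(a,b,c,d)=(P_{i-1,k+1},\,P_{i-1,k},\,P_{i,k},\,P_{i,k+1}),
\]
going through the rows from top to bottom and through each row from right to left. This aligns the whole grid. Finally we use it in $Q$ with $(a,b,c,d)=(o,A,B,P_{0,0})$, which aligns $A$.

\emph{Step 2. The parameter $\zeta$.} By Lemma \ref{L-cone}, each face $F$ of the disk is the image of the drawn face under a vertical map, say of ratio $t_F$. Let $G=(t_0,\ell_0)$ be the map of $Q$, and apply $G^{-1}$ to all primary vertices of the disk. Then $o,A,B$ and the $P_{0,k}$ return to their drawn positions. Affine maps preserve parallelism, so the $i$-th edges of all rows have a common slope $s_i+\omega_i$. Since $P_{n,0}=B$ is fixed, $\sum\omega_i=0$. Thus the primary vertices of the disk are those of $G(\mathcal D(\zeta))$ for a unique $\zeta$.

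\emph{Step 3. All ratios are positive.} The boundary of each face lies in the region $x_2>0$. If $\kappa\le0$, the face is the bounded region enclosed by its boundary, and comparing orientations gives $t_F>0$.

Let $\kappa=1$. A face with $t_F<0$ lies on the outer side of its boundary, so it contains the hemisphere $x_2\le0$. If $t_0>0$, the complement of the disk contains this hemisphere. Then the disk is the triangle $G(oAB)$ and all $t_F$ are positive. If $t_0<0$, then $Q$ contains the hemisphere, so $t_F>0$ for all $F\ne Q$. But adding signed areas in the chart gives
\[
\sum\nolimits_{F\ne Q}t_F\,\mathrm{area}(F)=t_0\big(\mathrm{area}(oAB)-\mathrm{area}(Q)\big)<0 ,
\]
where the areas are those of the drawing. This is a contradiction.

\emph{Step 4. Conclusion.} In the pattern, the $j$-th test quadrilateral has ratio $t_0t_j>0$, and its test edge has covector $t_0m_j+\ell_0$. By the opening observation, \eqref{E-ineq} holds for this pair. Dividing by $t_0^2$ gives $(iii)$, with
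\[
\varphi(m)=2\,m\cdot\ell_0/t_0+(|\ell_0|^2+\kappa)/t_0^2-\kappa .
\]

Now let $g>0$. Deleting the new vertices leaves a $\T_0$-type pattern, so by Theorem \ref{T-Thurston} its radii are those of the frame. We may therefore choose the lift so that $A,B,C$ are the drawn circles. By Remark \ref{R-unique}, the isometry of Step 1 is then the identity. The vertical map of the face $AoBC$ fixes $A,B,C$, so it fixes $o$. Hence $G$ fixes $o,A,B$ and is the identity. This gives \eqref{E-ineq}. By Lemma \ref{L-cone}, $\zeta$ determines all radii continuously. Conversely, $\zeta$ is a continuous function of the radii in the bottom row.
\end{proof}

\begin{remark}\label{R-loose}
We may \emph{loosen} a test of type I by pushing the center in (F4) slightly into the quadrilateral, keeping the circle through $q_j$. By Lemma \ref{L-test}, Proposition \ref{P-main} remains true with $D_j$ replaced by a constant $D_j'$. We have $D_j'>D_j$, because the drawn test triangle is now correctly oriented, and $D_j'\to D_j$ as the push tends to zero. Only one drawn circle changes, and it changes continuously. So one neighborhood $\Omega$ works for all sufficiently small pushes.
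\end{remark}

\section{Universality}\label{S-4}

\subsection{Quadratic inequalities}
Let $U\subset\R^d$ be defined by finitely many inequalities $f_k(\alpha)>0$, where each $f_k$ is a linear or quadratic form with rational coefficients. Write each quadratic $f_k$ as $\sum_l c_{kl}M_{kl}^2$, with linear forms $M_{kl}$ and rational $c_{kl}\ne0$. Introduce new variables $\beta_{kl}$ and $\nu$, and put $\zeta=(\alpha,\beta,\nu)$. Let $\widehat U$ be defined by the linear inequalities $f_k(\alpha)>0$ together with
\begin{gather*}
\beta_{kl}<M_{kl}(\alpha)^2\ \text{ if }c_{kl}>0,\qquad \beta_{kl}>M_{kl}(\alpha)^2\ \text{ if }c_{kl}<0,\qquad \sum\nolimits_l c_{kl}\beta_{kl}>0,\\
\nu>\alpha_i^2,\qquad \nu\pm\beta_{kl}>0 .
\end{gather*}
The projection $\zeta\mapsto\alpha$ maps $\widehat U$ onto $U$ with convex fibers. Each defining inequality of $\widehat U$ has the form $L>M^2$ or $L<M^2$, where $L,M$ are linear forms in $\zeta$ and $M$ may be zero. Each is invariant under the scaling
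\[
s*\zeta=(s\alpha,\,s^2\beta,\,s^2\nu),\qquad s>0 .
\]

We assign to each inequality a test of slope $2$. Write $m^0$ and $D$ for its drawn data, and $m^\perp$ for the rotation of $m^0$ by $\pi/2$. For $L>M^2$ we use type I, and for $L<M^2$ we use type II, with
\begin{equation}\label{E-choice}
\begin{array}{lll}
\text{I:}& t=1, & m=(1-L/2)\,m^0+M\,m^\perp,\\
\text{II:}& t=1+\gamma L, & m=m^0+M\,m^\perp,
\end{array}
\end{equation}
where $\gamma=|m^0|^2/(2D)>0$. Then \eqref{E-ineq} becomes
\begin{equation}\label{E-sharp}
L>M^2+L^2/4\qquad\text{or}\qquad L+\gamma L^2/2<M^2
\end{equation}
respectively. Let $W$ be the open set of $\zeta$ satisfying all the inequalities \eqref{E-sharp}. Under scaling, $L^2$ has twice the weight of the other terms. This gives
\begin{equation}\label{E-W}
W\subset\widehat U,\qquad s*W\subset W\ \text{ for }0<s\le1,\qquad s*\zeta\in W\ \text{ for }\zeta\in\widehat U\text{ and all small }s .
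\end{equation}

\begin{theorem}\label{T-U}
If $g>0$, there are $\T$ and $\Theta$ such that $\mathcal R(\T,\Theta)$ is homeomorphic to an open subset of a Euclidean space and is homotopy equivalent to $U$.
\end{theorem}

\begin{proof}
Add one loosened test of type I, with $t=1$ and $m=(1+\nu)m^0$. On $\widehat U$ we have $\nu>0$, so this test says $\nu<\delta$, where $\delta>0$ tends to zero with the push. On $\widehat U$ all coordinates tend to zero with $\nu$. By Remark \ref{R-loose}, we can therefore make the push so small that $\widehat U\cap\{\nu<\delta\}\subset\Omega$. Proposition \ref{P-main} then identifies $\mathcal R(\T,\Theta)$ with the open set $W_\delta=W\cap\{\nu<\delta\}$.

For a metrizable space $\Sigma$, an open subset of $\Sigma\times\R^k$ with convex fibers is homotopy equivalent to its projection to $\Sigma$. Indeed, a partition of unity gives a section, onto which the set retracts linearly along the fibers. Hence $\widehat U\simeq U$. Next, scaling identifies $\widehat U$ with $\Sigma\times(0,\infty)$, where $\Sigma=\widehat U\cap\{\nu=1\}$. By \eqref{E-W}, the set $W_\delta$ meets each fiber in a non-empty interval. So $W_\delta\simeq\Sigma\simeq\widehat U$.
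\end{proof}

\subsection{Simplicial complexes}

\begin{proof}[\textbf{Proof of Theorem \ref{T-univ}}]
After a barycentric subdivision, any set of pairwise adjacent vertices of $\Delta$ spans a simplex. Number the vertices $1,\dots,d$. Then $\Delta$ is the subset of the standard simplex on which $\alpha_i\alpha_j=0$ for all distinct non-adjacent $i,j$. Define $U$ by $\alpha_i>0$ for all $i$ and by
\[
4d^2\alpha_i\alpha_j<(\alpha_1+\dots+\alpha_d)^2
\]
for all such pairs. Let $Z$ be the subset of the closed standard simplex where the latter inequalities hold. It is a manifold with boundary, and $U$ is the open cone over its interior. So $U\simeq Z$.

For $\alpha\in Z$, normalize the vector with entries $\max(\alpha_i-\frac1{2d},0)$ to have sum one, and call the result $\psi(\alpha)$. Before normalization the sum is at least $1/2$, so $\psi_i\le2\alpha_i$. If $i,j$ are non-adjacent, one of $\psi_i,\psi_j$ vanishes. Thus $\psi(\alpha)\in\Delta$. Moreover, at the point $(1-s)\alpha+s\psi(\alpha)$ the product of the $i$-th and $j$-th entries is at most $(1-s^2)\alpha_i\alpha_j$. So this homotopy preserves both $Z$ and $\Delta$, and $Z\simeq\Delta$. Now apply Theorem \ref{T-U}.
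\end{proof}

\section{Complexity}\label{S-5}

We use the following theorem of Mn\"ev \cite{Mnev}; see also \cite{Shor} and the exposition in \cite{Matousek}. \emph{It is $\ER$-complete to decide whether there are points $u_1,\dots,u_k\in\R^2$ for which all the determinants $\det(u_j-u_i,u_l-u_i)$, $i<j<l$, have prescribed non-zero signs.} These determinants are quadratic forms. Hence it is $\ER$-hard to decide whether a set $U$ as in Section \ref{S-4} is non-empty.

\subsection{Positive genus}
Use the tests \eqref{E-choice}, with no loosened test. If a pattern exists, then $W\ne\emptyset$ by Proposition \ref{P-main}$(ii)$, so $U\ne\emptyset$. Conversely, if $U\ne\emptyset$, then $W$ meets $\Omega$ by \eqref{E-W}, and Proposition \ref{P-main}$(i)$ gives a pattern. No estimate on the size of $\Omega$ is needed.

\subsection{The sphere}
Here we must control the unknown function $\varphi$ in Proposition \ref{P-main}$(iii)$. Add a variable $\tau$ to $\zeta$. Begin the list of tests with six \emph{calibrating} tests, of types I, II, I, I, II, I and slopes $2,2,2,3,3,3$. For these, keep $m=m^0$ constant, and take $t=1+\tau$ for type I and $t=1-\tau$ for type II.

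The lines of the first three test edges are parallel and equally spaced, so $m_2^0=(m_1^0+m_3^0)/2$. Likewise $m_5^0=(m_4^0+m_6^0)/2$. The six covectors lie on two distinct parallel lines, so they affinely span $\R^2$.

Suppose that a pattern exists, and take $\zeta$ and $\varphi$ from Proposition \ref{P-main}$(iii)$. Positivity of the ratios gives $|\tau|<1$. The first three tests say
\[
\varphi(m_1^0)<(2\tau+\tau^2)D_1,\qquad \varphi(m_2^0)>(\tau^2-2\tau)D_2,\qquad \varphi(m_3^0)<(2\tau+\tau^2)D_3 .
\]
Since $\varphi$ is affine, these force $\tau>0$. They also give $|\varphi(m_j^0)|<7\tau\max_{i\le6}D_i$ for $j\le3$, and the same bound follows for $4\le j\le6$.

All test edges of $\mathcal D(\zeta)$ lie in the triangle $oAB$, and their endpoints have fixed distinct abscissae. So their covectors lie in a bounded set that can be computed from $\rho$ and $H$. By affine interpolation we obtain a constant $\Gamma>0$, independent of the numbers $\Lambda_{ik}$, such that
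\begin{equation}\label{E-phi}
|\varphi(m_j)|\le\Gamma\tau\qquad\text{for all }j .
\end{equation}

For the remaining tests, keep $m$ as in \eqref{E-choice}, but take
\[
t=1-\Gamma\tau\quad(\text{type I}),\qquad\qquad t=1+\gamma L+\Gamma\tau\quad(\text{type II}).
\]
Note that $D\ge1$, since $\kappa=1$. For type I we have $0<t<1$, so
\[
|m|^2+1<t^2D+\Gamma\tau\le(1-\Gamma\tau)D+\Gamma\tau\le D ,
\]
which implies $L>M^2$. For type II we use $t^2\ge2t-1$ to get
\[
|m|^2+1>(2t-1)D-\Gamma\tau\ge(1+2\gamma L)D ,
\]
which says $L<M^2$. Hence $(\alpha,\beta,\nu)\in\widehat U$, and $U\ne\emptyset$.

Conversely, let $U\ne\emptyset$. By \eqref{E-W} there are points of $W$ arbitrarily close to $0$. Take such a point and then a sufficiently small $\tau>0$. All the test inequalities hold, including the calibrating ones, and Proposition \ref{P-main}$(i)$ gives a pattern.

\subsection{Completion of the proof}

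\begin{proof}[\textbf{Proof of Theorem \ref{T-hard}}]
We first show that the problem is in $\ER$. Introduce variables for the radii and the edge lengths, or for their trigonometric or hyperbolic sines and cosines. Introduce also a unit complex number $e^{i\vartheta}$ with positive imaginary part for each corner of each triangle. The cosine laws and the non-degeneracy of the triangles are polynomial conditions in these variables. At a vertex of degree $k$, let $Z_0=1,Z_1,\dots,Z_k$ be further variables, equal to the successive products of the corner numbers. The cone angle is $2\pi$ exactly when $Z_k=1$ and no $j<k$ satisfies $\operatorname{Im}Z_{j-1}<0\le\operatorname{Im}Z_j$. This gives an existential formula of polynomial size.

For hardness, we have constructed in every genus a pair $(\T,\Theta)$ that has a pattern if and only if $U\ne\emptyset$. It remains to check that the construction takes polynomial time.

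The frame depends only on $S$. For $g>0$ it is the unique solution of a semialgebraic system over $\mathbb Q$. So in all cases $\sqrt3$, $y_A$, $y_B$ and $y_C$ lie in a fixed real number field. We represent points and circles by unnormalized vectors over this field. A primary circle is then $(\xi,1,\eta,0)$, and a secondary circle is obtained from its center by one linear equation or by a choice of $z$. Crossing and orientation are polynomial inequalities of bounded degree in these vectors.

The construction has a bounded number of stages. The numbers $\Lambda_{ik}$ and $\Gamma$ come from linear algebra, and the generic points in (F3) and (F5) can be taken from short explicit lists. Every other choice is that of a small parameter: $\rho$, $1/H$, $\varepsilon$, or the offset of a center or of a coordinate $z$. Such a parameter must satisfy polynomially many polynomial inequalities of bounded degree, which hold for all its sufficiently small positive values. By Cauchy's bound for the roots of a polynomial, repeated halving finds an admissible value in polynomially many steps. Thus all coordinates have polynomial bit size. Finally, for an edge with circles $u,v$ we have
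\[
\cos\Theta=-\frac{\langle u,v\rangle}{\sqrt{\langle u,u\rangle\langle v,v\rangle}},
\]
an algebraic number of bounded degree and polynomial size.
\end{proof}

\end{document}
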